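# Sharp oracle inequalities for Bayesian aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a prior on the simplex whose ordinary Gaussian posterior satisfies an oracle inequality with leading constant one, with exponentially high probability, under random design and misspecification. This single posterior attains the minimax rates of model selection, convex and sparse convex aggregation, with no extra logarithms and no condition on the Gram matrix. Under fixed design we prove the same for linear aggregation. This includes a prior of Gao, van der Vaart and Zhou, for which constant one had been suggested to be possibly unattainable. We also show that no prior chosen independently of the dictionary attains the sparse convex rate in general, and that both rates in the convex aggregation theorem of Yang and Dunson fail for their Dirichlet prior.

## 1. The problem and previous results

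We observe $Y_i=f_0(X_i)+\xi_i$ for $i\le n$, and are given a dictionary $f_1,\dots,f_M$ with $M\ge2$. There are two settings.

**(R) Random design.** The pairs $(X_i,\xi_i)$ are i.i.d., $X_i\sim Q$, and $\mathbb E[e^{t\xi_i}\mid X_i]\le e^{\sigma^2t^2/2}$ for all $t$. Also $|f_j|\le B$ for $0\le j\le M$. The norm $\|\cdot\|$ is that of $L_2(Q)$, and $Q$ is unknown.

**(F) Fixed design.** We have $\mathbb Ee^{\langle u,\xi\rangle}\le e^{\sigma^2|u|^2/2}$ for all $u\in\mathbb R^n$, and $\|g\|^2=n^{-1}\sum_i g(X_i)^2$. The functions $f_0,\dots,f_M$ are arbitrary.

Here $|\cdot|$ is the Euclidean norm. Let $\Lambda$ be the probability simplex in $\mathbb R^M$, and let $|\lambda|_0$ count nonzero coordinates. Put
$$f_\lambda=\sum_{j=1}^M\lambda_jf_j,\qquad R(\lambda)=\|f_\lambda-f_0\|^2,\qquad h(s)=s\log(eM/s).$$

In the usual parameter ranges, the minimax excess risk of convex aggregation is
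$$\psi_C=\begin{cases}M/n,&M\le\sqrt n,\\ \sqrt{\log(eM/\sqrt n)/n},&M>\sqrt n.\end{cases}$$
It is $h(1)/n$ for model selection, $\min\{h(s)/n,\psi_C\}$ for $s$-sparse convex aggregation, and $h(s)/n$ for $s$-sparse linear aggregation [1–4].

**Bayesian results.** Yang and Dunson [5, Theorem 3.1] use the prior $\mathrm{Dir}(\alpha M^{-\gamma},\dots,\alpha M^{-\gamma})$ with $\gamma>1$. They state that, under random design, the posterior contracts around the best convex combination $f_{\lambda^*}$ at squared rate $\psi_C$, and at $h(s)/n$ if $\lambda^*$ is $s$-sparse. Their Theorem 3.2 is a fixed-design analogue for linear aggregation, with an eigenvalue-type condition in the dense case.

The strongest later result I know for a posterior is due to Gao, van der Vaart and Zhou [6, Corollary 5.10]. Under fixed design, one posterior attains all the classical rates in the form
$$R(\lambda)\le(1+\delta)\inf_\theta R(\theta)+C_\delta\cdot\text{rate}.$$
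When the approximation error is of order one, this does not give contraction around $f_{\lambda^*}$. They remark that, because their procedure selects a model, "an oracle inequality with constant exactly 1 may be impossible" [6, Section 4]. Han's general theory [7] also has a constant in front of the approximation error. The bounds for Gibbs and fractional posteriors in [8, 9] have constant one relative to the best element of the whole model, with extra logarithms.

**Other estimators.** Inequalities with constant one, called *sharp*, are known for several point estimators. Under fixed design these include exponential screening, in expectation [4], and Q-aggregation, in probability [10]. Under random design they include the star algorithm and Q-aggregation for model selection [11, 12], and least squares for convex aggregation [13]. Sparse $\ell_q$-hulls are treated in [14]. Exponential weighting of the dictionary itself is optimal in expectation at a suitable temperature [15], but is suboptimal in probability at every temperature [15, 16].

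**What is new.** To my knowledge, each of the following is new.

1. A posterior satisfies a sharp, high-probability oracle inequality under random design. It holds against all convex combinations at once, with the exact adaptive rates (Theorem 1 and Corollary 2).
2. The constant $1+\delta$ of [6] is replaced by $1$ for linear aggregation. This covers their own sparse regression prior.
3. For $2\le s\le\min\{M-1,n^{1/4}\}$, every dictionary-free prior has worst-case squared contraction radius at least of order $\min\{M,s\log n\}/n$ on $s$-sparse convex combinations (Theorem 3).
4. Both assertions of [5, Theorem 3.1] are false for the prior used there, the sparse one by a power of $n$ (Theorem 4). A change of prior is therefore necessary.

## 2. Results

### 2.1 The priors

The posterior $\Pi(\cdot\mid\mathcal D)$ is computed from the likelihood $Y_i\sim N(f_\lambda(X_i),\tau^2)$. Any $\tau>0$ is allowed, including the true standard deviation of Gaussian noise. Put $y=Y/\tau$, and let $F$ be the $n\times M$ matrix $(f_j(X_i)/\tau)$. Write $F_j$ for its columns and $F_S$ for those indexed by $S$.

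Both priors have the form
$$\Pi(d\lambda)\ \propto\ e^{-\ell|F\lambda|}\sum_{S\in\mathcal S}w_S\,J_S(d\lambda),\qquad e^{-9ah_S/8}\le w_S\le e^{-ah_S},\tag{1}$$
where $a$ is a constant. The basic choice is $w_S=e^{-ah_S}$.

**Convex prior, on $\Theta=\Lambda$.** Let $\mathcal S$ consist of the nonempty sets $S$ with $F_S$ affinely independent. Put $h_S=h(|S|)$, $\ell=0$ and $r=\infty$. With $k=|S|-1$ and $\mathrm{vol}_0=1$, let
$$J_S=(2\pi)^{-k/2}\,\mathrm{vol}_k(\mathrm{conv}\,F_S)\times\big[\text{the }\mathrm{Dir}(1,\dots,1)\text{ law on the face }S\big].$$
Thus the prior is a mixture of Dirichlet laws. Each face is weighted by its complexity and by the volume of its fitted values.

**Linear prior, on $\Theta=\mathbb R^M$.** Assume $F\ne0$. Fix $\ell>0$, and take either $r=\operatorname{rank}F$ or $r=\infty$. Let $\mathcal S$ consist of the sets with $1\le|S|<r$ and $F_S$ linearly independent, with $h_S=h(|S|)$. If $r<\infty$, add one set $S_*$ indexing a basis of the column space, with $h_{S_*}=r$. On vectors supported in $S$, let
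$$J_S(d\lambda)=(2\pi)^{-|S|/2}\det(F_S^\top F_S)^{1/2}\,d\lambda_S.$$
This is the elliptical Laplace construction of [6].

Both priors are proper. They depend on the design but not on the responses, the sparsity or $Q$. In both cases $F$ carries $J_S$ to $(2\pi)^{-k/2}$ times Lebesgue measure on a $k$-dimensional simplex or subspace, with $k\le|S|$. So $J_S$ is an unnormalized Jeffreys measure.

Define the complexity of $\theta\in\Theta$ by
$$H(\theta)=\min\{h(|\theta|_0\vee1),\,r\}.$$

### 2.2 Upper bounds

**Theorem 1.** *Use the convex prior under (R) or (F), or the linear prior under (F). Put*
$$\kappa=6144\Big(1+\frac{\sigma^2+B^2}{\tau^2}\Big)\ \text{ under (R)},\qquad \kappa=54\Big(1+\ell^2+\frac{\sigma^2}{\tau^2}\Big)\ \text{ under (F)},$$
*and suppose $a\ge24\kappa$. Define*
$$\Delta(\lambda,\theta)=R(\lambda)-R(\theta)+\frac{\|f_\lambda-f_\theta\|^2}{36}+\frac{a\tau^2H(\lambda)}{3n}.$$
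*For every $\theta\in\Theta$ there is a random variable $W$ with $\mathbb Ee^{W/\kappa}\le1$ such that*
$$\log\int\exp\Big\{\frac{3n}{8\tau^2}\Delta(\lambda,\theta)\Big\}\,\Pi(d\lambda\mid\mathcal D)\ \le\ \frac54\,aH(\theta)+W.\tag{2}$$

Let $L=\max_{j\ge1}\|f_j\|$. Let $t_m(\theta)$ be the sum of the $|\theta_j|$ after the $m$ largest are removed. Put
$$\psi(\theta)=\min\Big\{\frac{4a\tau^2H(\theta)}n,\ \min_{1\le m\le M}\Big[\frac{7a\tau^2h(m)}n+\frac{L^2t_m(\theta)^2}m\Big]\Big\}.$$

**Corollary 2.** *Under the conditions of Theorem 1, for every $x>0$, with probability at least $1-e^{-x}$,*
$$\Pi\Big(R(\lambda)\le\inf_{\theta\in\Theta}\{R(\theta)+\psi(\theta)\}+\frac{3\kappa\tau^2x}n\ \Big|\ \mathcal D\Big)\ge1-e^{-x}.\tag{3}$$
*On the same event, the posterior mean $\bar\lambda$ satisfies the same risk bound. Moreover, $\mathbb ER(\bar\lambda)\le\inf_\theta\{R(\theta)+\psi(\theta)\}$.*

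*If $\log(eM)\le n$, the following bounds hold up to constants depending only on $a,\tau,L,A$.*

| Comparator $\theta\in\Theta$ | Bound on $\psi(\theta)$ |
|---|---|
| a single $f_j$ | $\log(eM)/n$ |
| $s$-sparse | $s\log(eM/s)/n$ |
| arbitrary | $\min\{M,r\}/n$ |
| $\ell_1$-norm at most $A$ (including all of $\Lambda$) | $\psi_C$ |
| $\ell_q$-norm at most $A$, $0<q<1$ | $\min_m\{h(m)/n+m^{1-2/q}\}$ |

The first three rows do not involve $L$ or $A$. The last row is the trade-off that governs the minimax rates in [14].

Let $\lambda^*$ minimize $R$ over $\Theta$. By convexity, $\|f_\lambda-f_{\lambda^*}\|^2\le R(\lambda)-R(\lambda^*)$. If $\varepsilon_n^2$ is any rate in the table that applies to $\lambda^*$, then (3) with $x=n\varepsilon_n^2$ gives
$$\mathbb E\,\Pi\big(\|f_\lambda-f_{\lambda^*}\|^2>C\varepsilon_n^2\mid\mathcal D\big)\le2e^{-n\varepsilon_n^2}.$$
This yields all the rates sought in [5], non-asymptotically, for sub-Gaussian noise, and without their eigenvalue condition. Inequality (3) says more: a posterior draw also competes with the best single $f_j$, and with the best $s$-sparse combination, when $\lambda^*$ is dense.

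**The prior of [6].** Their sparse regression prior, with complexity parameter $D$, is (1) with $\tau=1$, $r=\infty$ and
$$w_S=e^{-2Dh(s)}(\sqrt2\,\ell)^s/N_s.$$
Here $s=|S|$, and $N_s\in[1,e^{h(s)}]$ counts the independent $s$-sets. Take $a=2D-|\log(\sqrt2\,\ell)|$. Then the hypotheses of Theorem 1 hold for all sufficiently large $D$, with a threshold depending only on $\ell$ and $\sigma$.

### 2.3 Lower bounds

In the next two theorems, $\tau=1$ and the noise is standard Gaussian, independent of $X$. The covariate $X$ is an infinite sequence of independent uniform signs, with coordinate functions $\chi_1,\chi_2,\dots$.

**Theorem 3.** *There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, $2\le s\le\min\{M-1,n^{1/4}\}$ and $K\ge1$. Let $\Pi$ be any fixed prior on $\Lambda$, possibly depending on $n,M,s$. Suppose that*
$$\mathbb E\,\Pi(\|f_\lambda-f_0\|^2\le K/n\mid\mathcal D)\ge\tfrac12$$
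*for every dictionary bounded by $1$ and every $f_0=f_\theta$ with $\theta\in\Lambda$ and $|\theta|_0\le s$. Then*
$$K\ge\min\{M,\ s\log n\}/5120.$$

For example, take $s=2$ and $M=\lceil\log n\rceil$. Every dictionary-free prior has worst-case squared radius at least of order $(\log n)/n$. Our prior achieves $(\log\log n)/n$.

**Theorem 4.** *Fix $\alpha>0$ and $\gamma>1$, and use the prior $\mathrm{Dir}(\rho,\dots,\rho)$ with $\rho=\alpha M^{-\gamma}$. Let $f_1=0$ and $f_j=\chi_j$ for $j\ge2$.*

*(a) Let $M=n$ and $f_0\equiv\gamma+6$, so that $\lambda^*=(1,0,\dots,0)$ is $1$-sparse. For each $p\in(0,1/2)$,*
$$\Pi(\|f_\lambda-f_{\lambda^*}\|^2\le n^{p-1}\mid\mathcal D)\to0\quad\text{in probability}.$$

*(b) Let $M=\lfloor\sqrt n/\log n\rfloor$. There are $\theta=\theta_n\in\Lambda$ such that, with $f_0=f_\theta$, for every fixed $C$,*
$$\limsup_n\ \mathbb E\,\Pi(\|f_\lambda-f_0\|^2\le CM/n\mid\mathcal D)\le\tfrac14.$$

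In these two cases, [5, Theorem 3.1] asserts squared rates $(\log n)/n$ and $M/n$.

## 3. Proofs of the upper bounds

Dividing the responses and all functions by $\tau$, we may assume $\tau=1$. Put
$$\Phi(\lambda)=\tfrac12|y-F\lambda|^2+\ell|F\lambda|,\qquad Z=\sum_{S\in\mathcal S}w_S\int e^{-\Phi}\,dJ_S.$$
The posterior is $Z^{-1}\sum_Sw_Se^{-\Phi}J_S$.

We use four elementary facts.

- **(H1)** $H((\lambda+\theta)/2)\le H(\lambda)+H(\theta)$. Indeed, on $[1,M]$ the function $h$ increases and $h(s)/s$ decreases. Hence $h(\min\{s+t,M\})\le h(s)+h(t)$, and truncation at $r$ preserves this inequality.
- **(H2)** For $S\in\mathcal S$ we have $|S|\le h_S$, and $H(\lambda)\le h_S$ whenever $\operatorname{supp}\lambda\subset S$.
- **(H3)** Since $\binom Ms\le e^{h(s)}$, we have $\sum_{S\in\mathcal S}e^{-2h_S}\le\sum_{s\ge1}e^{-s}+e^{-2}\le1$. The same bound holds for the sum over all nonempty $S$ with $h_S=h(|S|)$.
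- **(H4)** In the linear case, each $\theta$ admits $S\in\mathcal S$ with $F\theta\in\operatorname{span}F_S$ and $h_S\le H(\theta)$. If $H(\theta)=r$, take $S_*$. Otherwise take a maximal independent subset of $\operatorname{supp}\theta$, or any one nonzero column if that subset is empty.

### 3.1 A lower bound on the marginal likelihood

The first lemma is what removes the logarithmic factors. It says that the Jeffreys integrals over the simplices of a polytope add up to at least the maximized likelihood. Its proof uses the face decomposition behind Steiner's formula and the Wills functional; see [17] for the role of that functional in Gaussian coding.

For a polytope $G\subset\mathbb R^n$ of dimension $k$, write
$$I_y(G)=(2\pi)^{-k/2}\int_Ge^{-|y-v|^2/2}\,d\mathrm{vol}_k(v).$$

**Lemma 5.** *Let $T\subset\{1,\dots,M\}$ be nonempty and $C=\operatorname{conv}F_T$. For every $y\in\mathbb R^n$,*
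$$\sum_{S}I_y(\operatorname{conv}F_S)\ge e^{-\operatorname{dist}(y,C)^2/2},$$
*where the sum is over nonempty $S\subset T$ with $F_S$ affinely independent.*

*Proof.* Let $p$ be the projection of $y$ onto $C$. Since $\langle y-p,v-p\rangle\le0$ on $C$, the set
$$C'=\{v\in C:\langle y-p,v-p\rangle=0\}$$
is a face of $C$ containing $p$. (A polytope counts as one of its own faces.) On $C'$,
$$|y-v|^2=|y-p|^2+|v-p|^2.\tag{4}$$

Write any $z\in\mathbb R^n$ as $z=v+u$, where $v$ is its projection onto $C'$. The point $v$ lies in the relative interior of a unique face $G$ of $C'$, and $u$ is orthogonal to $G$. Also $\langle u,v-p\rangle\ge0$, so
$$|z-p|^2\ge|v-p|^2+|u|^2.$$
Split the Gaussian integral according to $G$, and let $u$ range over the whole orthogonal complement of $G$. This gives
$$1=(2\pi)^{-n/2}\int e^{-|z-p|^2/2}\,dz\le\sum_GI_p(G).$$
By (4), $\sum_GI_y(G)\ge e^{-|y-p|^2/2}$.

Each $G$ is the convex hull of the points $F_j$, $j\in T$, that it contains. By Carathéodory's theorem it is covered, up to a null set, by simplices $\operatorname{conv}F_S\subset G$ of dimension $\dim G$. Such a simplex has the same affine hull as $G$, so no $S$ is used for two different faces. Summing over $G$ proves the lemma. ∎

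**Lemma 6.** *For every $y$ and every $\theta\in\Theta$, we have $Z\ge\exp\{-\Phi(\theta)-\frac54aH(\theta)\}$.*

*Proof.* For the convex prior, apply Lemma 5 with $T=\operatorname{supp}\theta$. Each $S$ in the sum has $w_S\ge e^{-9aH(\theta)/8}$, and $\operatorname{dist}(y,C)\le|y-F\theta|$.

For the linear prior, take $S$ from (H4) and put $k=|S|$. Let $p$ be the projection of $y$ onto $\operatorname{span}F_S$, and let $N$ be standard Gaussian on that space. By Jensen's inequality,
$$\int e^{-\Phi}dJ_S=e^{-|y-p|^2/2}\,\mathbb E_Ne^{-\ell|p+N|}\ge\exp\{-\tfrac12|y-p|^2-\ell|p|-\ell\sqrt k\}.$$
Now $\ell|p|\le\ell|F\theta|+\frac12|F\theta-p|^2+\frac12\ell^2$ and $\ell\sqrt k\le(\ell^2+k)/2$. By Pythagoras, the integral is at least $\exp\{-\Phi(\theta)-(1+\ell^2)k\}$. Multiply by $w_S$, and use $1+\ell^2\le a/8$ and $k\le h_S\le H(\theta)$. ∎

### 3.2 The midpoint inequality

The next lemma is what gives leading constant one. It uses the gain from averaging two predictors, as in Audibert's star algorithm [11]. Here the averaging occurs only in the proof, because the prior already gives enough weight to the midpoint.

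**Lemma 7.** *Suppose $b,Z>0$ satisfy $Z\ge e^{-\Phi(\theta)-bH(\theta)}$ for all $\theta\in\Theta$. Then for all $\lambda,\theta\in\Theta$,*
$$-\Phi(\lambda)-\log Z\le-\tfrac34\big(\Phi(\lambda)-\Phi(\theta)\big)-\tfrac1{16}|F(\lambda-\theta)|^2+\tfrac b2H(\lambda)+bH(\theta).$$

*Proof.* Apply the hypothesis at $(\lambda+\theta)/2$. The parallelogram identity, convexity of the norm and (H1) give
$$-\log Z\le\tfrac12\Phi(\lambda)+\tfrac12\Phi(\theta)-\tfrac18|F(\lambda-\theta)|^2+bH(\lambda)+bH(\theta).$$
Average this with $-\log Z\le\Phi(\theta)+bH(\theta)$, and subtract $\Phi(\lambda)$. ∎

### 3.3 The stochastic term

Fix $\theta\in\Theta$ and define
$$U(\lambda)=\frac{3n}8\big(R(\lambda)-R(\theta)\big)+\frac n{96}\|f_\lambda-f_\theta\|^2-\frac34\big(\Phi(\lambda)-\Phi(\theta)\big)-\frac1{32}|F(\lambda-\theta)|^2.$$
Let $W_S$ be the supremum of $U(\lambda)$ over $\lambda\in\Theta$ supported in $S$.

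**Lemma 8.** *For every fixed nonempty $S$, we have $\mathbb Ee^{W_S/\kappa}\le e^{|S|}$.*

*Proof.* We use a standard fact. Suppose $\mathbb Ee^{\langle u,\zeta\rangle}\le e^{v|u|^2/2}$ for all $u$. Let $\mathsf P$ be an orthogonal projection of rank $d$, and let $N$ be an independent standard Gaussian vector. Then
$$\mathbb Ee^{|\mathsf P\zeta|^2/(4v)}=\mathbb Ee^{\langle\zeta,\mathsf PN\rangle/\sqrt{2v}}\le\mathbb Ee^{|\mathsf PN|^2/4}=2^{d/2}.\tag{5}$$

*Fixed design.* Put $g=F(\lambda-\theta)$, and let $\mathsf P$ project onto the span of $F_S$ and $F\theta$. We have
$$\Phi(\lambda)-\Phi(\theta)\ge\tfrac n2\big(R(\lambda)-R(\theta)\big)-\langle\xi,g\rangle-\ell|g|.$$
Therefore
$$U(\lambda)\le\tfrac34(|\mathsf P\xi|+\ell)|g|-\tfrac1{48}|g|^2\le\tfrac{27}2\big(|\mathsf P\xi|^2+\ell^2\big).$$
By (5) with $v=1+\sigma^2$, we get $\mathbb Ee^{W_S/\kappa}\le e^{1/4}2^{(|S|+1)/2}\le e^{|S|}$.

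*Random design.* Here $\Theta=\Lambda$ and $\ell=0$. We use symmetrization with an offset, as in [18]. Put $g_i=(f_\lambda-f_\theta)(X_i)\in[-2B,2B]$ and
$$\varphi_i(t)=\tfrac34\big(Y_i-f_\theta(X_i)\big)t-\tfrac{19}{48}t^2.$$
The difference $\Phi(\lambda)-\Phi(\theta)=\sum_i[\frac12g_i^2-(Y_i-f_\theta(X_i))g_i]$ has mean $\frac n2(R(\lambda)-R(\theta))$. Substituting gives
$$U(\lambda)=\sum_i\Big[\varphi_i(g_i)-\mathbb E\varphi_i(g_i)-\tfrac1{96}\big(g_i^2+\mathbb Eg_i^2\big)\Big].$$

By Jensen's inequality, replacing the expectations by values on an independent copy of the sample can only increase $\mathbb Ee^{W_S/\kappa}$. Swapping an observation with its copy changes the sign of the difference of the $\varphi_i$ terms and preserves the sum of squares. So we may insert independent uniform signs $\epsilon_i$. Splitting the supremum between the two samples and applying Cauchy–Schwarz gives
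$$\mathbb Ee^{W_S/\kappa}\le\mathbb E\exp\Big\{\frac2\kappa\sup_\lambda\sum_i\big[\epsilon_i\varphi_i(g_i)-\tfrac1{96}g_i^2\big]\Big\}.\tag{6}$$

The function $\varphi_i$ vanishes at $0$ and is $c_i$-Lipschitz on $[-2B,2B]$, where $c_i=|\xi_i|+4B$. We claim that replacing $\varphi_i(g_i)$ by $c_ig_i$ does not decrease the right side of (6). This is the Ledoux–Talagrand contraction argument [19], which we repeat because of the offset.

Condition on everything except $\epsilon_i$, and collect the remaining terms in $A(\lambda)$. Set
$$p_\pm=\sup_\lambda[A(\lambda)\pm\varphi_i(g_i)],\qquad q_\pm=\sup_\lambda[A(\lambda)\pm c_ig_i].$$
Since $|\varphi_i(t)|\le c_i|t|$, we have $\max p_\pm\le\max q_\pm$. The Lipschitz bound gives
$$p_++p_-\le\sup_{\lambda,\lambda'}\big[A(\lambda)+A(\lambda')+c_i|g_i(\lambda)-g_i(\lambda')|\big]=q_++q_-.$$
These two inequalities imply $\Psi(p_+)+\Psi(p_-)\le\Psi(q_+)+\Psi(q_-)$ for every increasing convex $\Psi$. Taking $\Psi(t)=e^{2t/\kappa}$ and treating $i=1,\dots,n$ in turn proves the claim.

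Let $\zeta_i=\epsilon_ic_i$, and let $\mathsf P$ project onto $\operatorname{span}\{F_j-F\theta:j\in S\}$. This projection depends only on the $X_i$, has rank at most $|S|$, and fixes $g=(g_i)$. Since $\langle\zeta,g\rangle-|g|^2/96\le24|\mathsf P\zeta|^2$,
$$\mathbb Ee^{W_S/\kappa}\le\mathbb Ee^{48|\mathsf P\zeta|^2/\kappa}.$$
Given the $X_i$, the $\zeta_i$ are independent, and Cauchy–Schwarz gives
$$\mathbb E[e^{t\zeta_i}\mid X_i]\le\big(\mathbb E[\cosh(2t\xi_i)\mid X_i]\,\cosh(8Bt)\big)^{1/2}\le e^{(\sigma^2+16B^2)t^2}.$$
So (5) applies conditionally with $v=\kappa/192\ge2(\sigma^2+16B^2)$. It gives the bound $2^{|S|/2}\le e^{|S|}$. ∎

### 3.4 Proof of Theorem 1

Put $W=\max_S(W_S-3\kappa h_S)$. Under (F), the maximum is over $\mathcal S$. Under (R), where $\mathcal S$ is random, it is over all nonempty $S$, with $h_S=h(|S|)$. By Lemma 8 and (H3),
$$\mathbb Ee^{W/\kappa}\le\sum_Se^{|S|-3h_S}\le1.$$

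Let $\lambda$ be supported in $S\in\mathcal S$, and put $g=F(\lambda-\theta)$. The definition of $U$, (H2) and $3\kappa\le a/8$ give
$$\tfrac{3n}8\Delta(\lambda,\theta)\le W+\tfrac a4h_S+\tfrac34\big(\Phi(\lambda)-\Phi(\theta)\big)+\tfrac1{32}|g|^2.$$
Lemmas 6 and 7, with $b=5a/4$, give
$$\log\frac{w_Se^{-\Phi(\lambda)}}Z\le-\tfrac{3a}8h_S-\tfrac34\big(\Phi(\lambda)-\Phi(\theta)\big)-\tfrac1{16}|g|^2+\tfrac54aH(\theta).$$
Adding these, the integral in (2) is at most
$$e^{W+5aH(\theta)/4}\sum_{S\in\mathcal S}e^{-ah_S/8}\int e^{-|F(\lambda-\theta)|^2/32}\,J_S(d\lambda).$$
Extending each integral to a whole affine subspace bounds it by $4^{|S|}$. Since $a/8\ge2+\log4$, the sum is at most $\sum_Se^{-2h_S}\le1$. ∎

### 3.5 Proof of Corollary 2

Let $\theta^\circ$ minimize $R(\theta)+\frac{10}3aH(\theta)/n$, and call the minimum $R^\circ$. The minimum exists because there are finitely many supports, and $\theta^\circ$ is nonrandom. Apply Theorem 1 at $\theta^\circ$.

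The event $W\le\kappa x$ has probability at least $1-e^{-x}$. On it, Markov's inequality shows that, with posterior probability at least $1-e^{-x}$,
$$R(\lambda)\le R^\circ+\frac{8(\kappa+1)x}{3n}\le R^\circ+\frac{3\kappa x}n.$$
Jensen's inequality gives $R(\bar\lambda)\le R^\circ+8W/(3n)$ and $\mathbb EW\le0$.

It remains to show that $R^\circ\le R(\theta)+\psi(\theta)$ for every $\theta$. The first term in $\psi$ is immediate. For the second we use Maurey's sampling argument.

Keep the $m$ largest coordinates of $\theta$, and put $t=t_m(\theta)$. If $t>0$, replace the rest by the average of $m$ independent vectors. Each equals $t\operatorname{sgn}(\theta_j)e_j$ with probability $|\theta_j|/t$, where $j$ ranges over the remaining indices and $e_j$ is the $j$th basis vector. The resulting $\theta'$ lies in $\Theta$, has mean $\theta$, and satisfies
$$H(\theta')\le2h(m),\qquad\mathbb ER(\theta')\le R(\theta)+L^2t^2/m.$$
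Some realization therefore gives the required bound.

For the table, the first three rows follow from the definition of $H$. If the $\ell_q$-norm of $\theta$ is at most $A$, with $0<q\le1$, then its $m$th largest coordinate is at most $Am^{-1/q}$ in absolute value. Hence $t_m(\theta)\le Am^{1-1/q}$, which gives the last row.

For the fourth row, use the third when $M\le\sqrt n$. Otherwise put $l=\log(eM/\sqrt n)\in[1,n]$ and $m=\lceil\sqrt{n/l}\,\rceil\le M$. Then $1/m\le\sqrt{l/n}$ and $h(m)/n\le4\sqrt{l/n}$. ∎

**Remark (penalized least squares).** The same argument sharpens the BIC-type inequalities of [2, 4], whose leading constants exceed one. Under (F), take $\tau=1$ and $\ell=0$, and let $\hat\lambda$ minimize $\Phi+aH$ over $\mathbb R^M$. Lemma 7, with $b=a$ and $Z=e^{-\Phi(\hat\lambda)-aH(\hat\lambda)}$, gives
$$\tfrac34\big(\Phi(\hat\lambda)-\Phi(\theta)\big)+\tfrac1{16}|F(\hat\lambda-\theta)|^2+\tfrac a2H(\hat\lambda)\le aH(\theta).$$
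By (H4), $U(\hat\lambda)\le W+3\kappa H(\hat\lambda)$. Hence $\frac{3n}8\Delta(\hat\lambda,\theta)\le aH(\theta)+W$. The known lower bounds for selectors do not apply, because they concern selection from a list that is not closed under averaging.

## 4. Proofs of the lower bounds

We use a quantitative form of a standard principle (see [20]): a set of relatively small prior mass has small posterior mass.

**Lemma 9.** *In the setting of Section 2.3, let $\Pi$ be a fixed prior and $K\ge1$. Suppose $\Pi(A')>0$ and $\|f_\lambda-f_0\|^2\le9K/n$ on $A'$. Then, for every measurable $A$,*
$$\mathbb E\,\Pi(A\mid\mathcal D)\le\tfrac14+8e^{60K}\,\Pi(A)/\Pi(A').$$

*Proof.* Let $\mathcal L_\lambda$ be the likelihood ratio against the truth. It has mean one, so $\int_A\mathcal L_\lambda\,d\Pi\le8\Pi(A)$ with probability at least $7/8$.

On $A'$ we have $\mathbb E|\log\mathcal L_\lambda|\le3\sqrt K+\frac92K\le\frac{15}2K$. So, with probability at least $7/8$, the $\Pi$-average of $\log\mathcal L_\lambda$ over $A'$ is at least $-60K$. On that event, Jensen's inequality gives $\int\mathcal L_\lambda\,d\Pi\ge e^{-60K}\Pi(A')$. Dividing the two bounds proves the lemma. ∎

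### 4.1 Proof of Theorem 3

We may assume $K\le s\log n/2560$. Put $\delta=\sqrt{K/n}$. For $n\ge n_0$,
$$\delta\le\tfrac14,\qquad17s\delta\le n^{-1/8}\sqrt{\log n}\le n^{-1/10}.$$
Consider any dictionary bounded by $1$ in which $0$ is a convex combination of at most $s$ elements. The hypothesis and Lemma 9, with $f_0=0$, imply
$$\Pi(\|f_\lambda\|\le\delta)\ge e^{-64K}\,\Pi(\|f_\lambda\|\le3\delta).\tag{7}$$
We apply (7) to many dictionaries and the same prior. Write $\lambda(S)=\sum_{j\in S}\lambda_j$ and $\mu(S)=\Pi(\lambda(S^c)\le\delta)$.

*Step 1: mass near a vertex.* Take $f_1=0$ and $f_j=3^{-i}\chi_1$ for $j\ge2$. Then (7) reads
$$\Pi(1-\lambda_1\le3^i\delta)\ge e^{-64K}\,\Pi(1-\lambda_1\le3^{i+1}\delta).$$
Iterate over $0\le i<\lceil\log_3(1/\delta)\rceil$. There are at most $\log n$ steps, so
$$\mu(\{1\})\ge n^{-64K}.\tag{8}$$

*Step 2: enlarging a face.* Let $S,T$ be disjoint with $|T|=s$, and let $u$ be a probability vector on $T$. Take
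$$f_j=\begin{cases}2\delta\chi_{M+1},&j\in S,\\ \frac12\big(\chi_j-\sum_{k\in T}u_k\chi_k\big),&j\in T,\\ \chi_{M+2},&\text{otherwise.}\end{cases}$$
This dictionary is bounded by $1$ and has $f_u=0$. Moreover,
$$\|f_\lambda\|^2=4\delta^2\lambda(S)^2+\tfrac14|\lambda_T-\lambda(T)u|^2+\lambda\big((S\cup T)^c\big)^2.$$
If $\lambda(S^c)\le\delta$, then $\|f_\lambda\|\le3\delta$ by the triangle inequality. So by (7), the set $A_u=\{\|f_\lambda\|\le\delta\}$ has prior mass at least $e^{-64K}\mu(S)$.

On $A_u$ we have $\lambda((S\cup T)^c)\le\delta$ and $\lambda(S)\le1/2$. Hence $\lambda(T)\ge1/4$ and $|\lambda_T/\lambda(T)-u|\le8\delta$.

Let the first $s-1$ coordinates of $u$ range over the multiples of $17\delta$ in $[0,1/s]$. The corresponding sets $A_u$ are disjoint, and there are at least $(17s\delta)^{-(s-1)}\ge n^{s/20}$ of them. Since $e^{64K}\le n^{s/40}$,
$$\mu(S\cup T)\ge n^{s/40}\mu(S).\tag{9}$$

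*Step 3.* Start from $S=\{1\}$ and apply (9) a total of $\lfloor(M-1)/s\rfloor\ge M/(2s)$ times. With (8), this gives $1\ge n^{M/80-64K}$. Hence $K\ge M/5120$. ∎

### 4.2 Proof of Theorem 4

In both parts $M\rho\to0$. We use $1\le\Gamma(x)\le1/x$ for $0<x\le1$.

**(a)** Put $\beta=\gamma+6$, $t=\sqrt{(\log n)/n}$ and $k=\lfloor n^p\rfloor$. Since $R(\lambda)=\beta^2+\sum_{j\ge2}\lambda_j^2$, we have $f_{\lambda^*}=0$. The posterior is proportional to $e^{\mathcal E(\lambda)}\Pi(d\lambda)$, where
$$\mathcal E(\lambda)=\sum_i\big[Y_if_\lambda(X_i)-\tfrac12f_\lambda(X_i)^2\big].$$

With probability tending to one, all of the following hold.

1. There is a set $T\subset\{2,\dots,n\}$ of size $k$ with $\sum_i\chi_j(X_i)\ge nt$ for all $j\in T$.
2. For all distinct $j,j'\le n$, we have $|\sum_i\xi_i\chi_j(X_i)|\le2nt$ and $|\sum_i\chi_j(X_i)\chi_{j'}(X_i)|\le3nt$.
3. $|Y|^2\le(\beta^2+2)n$.

For item 1, the $n-1$ events are independent. By binomial moderate deviations each has probability $n^{-1/2+o(1)}$, so their expected number is $n^{1/2+o(1)}\gg k$. Item 2 follows from sub-Gaussian tails and a union bound. Item 3 is the law of large numbers.

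Let $G$ be the set on which $\lambda_j\in[t,2t]$ for $j\in T$ and $\sum_{j\notin T\cup\{1\}}\lambda_j\le1/n$. On $G$, the coordinates outside $T$ change $f_\lambda$ by at most $1/n$ uniformly, and hence change $\mathcal E$ by $O(1)$. Since $kt\to0$, on $G$ we have
$$\mathcal E(\lambda)\ge(\beta-2)knt^2-\tfrac12\big[4knt^2+3nt(2kt)^2\big]-O(1)=(\beta-4-o(1))\,k\log n.$$

Merge the coordinates outside $T\cup\{1\}$ into one Dirichlet coordinate, with parameter $\omega=(n-k-1)\rho$. Using $\lambda_1^{\rho-1}\ge1$,
$$\Pi(G)\ge\frac{\Gamma(n\rho)}{\Gamma(\rho)^{k+1}\Gamma(\omega)}\,(t^\rho\log2)^k\,\frac{n^{-\omega}}\omega\ge\rho^{k+1}(t^\rho\log2)^kn^{-\omega}=e^{-(\gamma+o(1))k\log n}.$$
Thus $\int e^{\mathcal E}d\Pi\ge e^{k\log n}$ with probability tending to one.

On the other hand, $Y$ is independent of the $X_i$, so $\mathbb E[e^{\mathcal E(\lambda)}\mid Y]\le e^{|Y|^2\|f_\lambda\|^2/2}$. Under item 3, the integral of $e^{\mathcal E}$ over $\{\|f_\lambda\|^2\le n^{p-1}\}$ therefore has conditional mean $e^{O(k)}$. By Markov's inequality it is at most $e^{(k\log n)/2}$ with probability tending to one. The ratio of the two integrals tends to zero.

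**(b)** Put $t=(\log n)^{1/4}/\sqrt n$. Let $\theta_j=t$ for $j\ge2$ and $\theta_1=1-(M-1)t$. For large $n$, the set
$$A=\{\|f_\lambda-f_\theta\|^2\le(M-1)t^2/8\}$$
contains the ball in the statement. On $A$, at least $k=\lceil(M-1)/2\rceil$ coordinates of $\lambda$ are at least $t/2$.

Under the prior, a product of $k$ distinct coordinates has mean $\rho^k/\prod_{i=0}^{k-1}(M\rho+i)\le\rho^{k-1}$. Markov's inequality and a union bound give
$$\Pi(A)\le2^M(2/t)^k\rho^{k-1}=\exp\big\{-\big(\tfrac{\gamma-1}4-o(1)\big)M\log n\big\}.$$

Let $A'=\{1-\lambda_1\le t\}$. Since $1-\lambda_1\sim\mathrm{Beta}((M-1)\rho,\rho)$, we have $\Pi(A')\ge\rho t$. On $A'$, $\|f_\lambda-f_\theta\|\le3t\sqrt M$. Lemma 9 with $K=nMt^2=M\sqrt{\log n}$ now gives $\mathbb E\,\Pi(A\mid\mathcal D)\le\frac14+o(1)$. ∎

## 5. Scope

The numerical constants are not optimized, and no claim is made about the cost of sampling the posterior.

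Choosing $a$ requires an upper bound on $\sigma$ and, under random design, on $B$. A known bound on $f_0$ is also assumed in [14]. If no bounds are known, any sequence $a_n\to\infty$ is eventually admissible, at the cost of the arbitrarily slowly growing factor $a_n$.

Unrestricted linear aggregation is treated only under fixed design, as in [5, 6]. Under random design, an $\ell_1$-ball of known radius $A$ is covered by applying the convex prior to the dictionary $\{0,\pm Af_1,\dots,\pm Af_M\}$.

## References

1. A. Tsybakov. Optimal rates of aggregation. *COLT*, 2003.
2. F. Bunea, A. Tsybakov, M. Wegkamp. Aggregation for Gaussian regression. *Ann. Statist.*, 2007.
3. K. Lounici. Generalized mirror averaging and D-convex aggregation. *Math. Methods Statist.*, 2007.
4. P. Rigollet, A. Tsybakov. Exponential screening and optimal rates of sparse estimation. *Ann. Statist.*, 2011.
5. Y. Yang, D. Dunson. Minimax optimal Bayesian aggregation. arXiv:1403.1345.
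6. C. Gao, A. van der Vaart, H. Zhou. A general framework for Bayes structured linear models. *Ann. Statist.*, 2020; arXiv:1506.02174.
7. Q. Han. Oracle posterior contraction rates under hierarchical priors. arXiv:1704.07513.
8. P. Alquier, K. Lounici. PAC-Bayesian bounds for sparse regression estimation with exponential weights. *Electron. J. Statist.*, 2011.
9. A. Bhattacharya, D. Pati, Y. Yang. Bayesian fractional posteriors. *Ann. Statist.*, 2019.
10. P. Bellec. Optimal bounds for aggregation of affine estimators. *Ann. Statist.*, 2018.
11. J.-Y. Audibert. Progressive mixture rules are deviation suboptimal. *NIPS*, 2007.
12. G. Lecué, P. Rigollet. Optimal learning with Q-aggregation. *Ann. Statist.*, 2014.
13. G. Lecué. Empirical risk minimization is optimal for the convex aggregation problem. *Bernoulli*, 2013.
14. Z. Wang, S. Paterlini, F. Gao, Y. Yang. Adaptive minimax estimation over sparse $\ell_q$-hulls. arXiv:1108.1961.
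15. M. M. Høgsgaard, P. Rebeschini, T. Wegel. Aggregation with exponential weights is optimal in expectation. arXiv:2607.02247.
16. G. Lecué, S. Mendelson. On the optimality of the aggregate with exponential weights for low temperatures. *Bernoulli*, 2013.
17. J. Mourtada. Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.
18. T. Liang, A. Rakhlin, K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. *COLT*, 2015.
19. M. Ledoux, M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
20. I. Castillo. Lower bounds for posterior rates with Gaussian process priors. *Electron. J. Statist.*, 2008.
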